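# Conformal algebraic models of Riemann surfaces of polynomial degree

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We prove that every closed Riemann surface of genus $g\ge2$ is conformally equivalent to a nonsingular real algebraic surface in $\mathbb R^3$ of degree at most $g^C$, where $C$ is an absolute constant. The bound is uniform over moduli space. Using the conformal volume, we show that the degree must grow at least linearly with the genus, in every codimension. In $\mathbb R^5$ we attain this lower bound up to a power of $\log g$.*

**Math. Class.** 30F60, 14P05, 53A05, 53A30

## 1. Introduction

An oriented surface in $\mathbb R^3$ inherits a complex structure from the Euclidean metric. Klein asked whether every Riemann surface arises in this way. After work of Teichmüller, this was proved by Garsia and Rodemich for tori [GR], by Garsia for closed surfaces [Ga1], and by Rüedy in general [Ru].

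Garsia also proved that a closed Riemann surface can be realized by an algebraic surface [Ga2]. As Pinkall points out in [Pi], that method gives no bound on the degree. Pinkall obtained a bound in genus one: every conformal torus is realized in degree eight. His proof uses Hopf tori, and we know of no published bound in higher genus.

This paper studies how the required degree grows with the genus. There are two difficulties. Moduli space is not compact, and near its boundary the surfaces degenerate. Moreover, a compactness argument gives no information on the dependence on $g$. Our main result is that the growth is polynomial.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every closed Riemann surface $X$ of genus $g\ge2$ there is a real polynomial $P$ on $\mathbb R^3$, of degree at most $g^C$, such that $\nabla P$ does not vanish on $\{P=0\}$ and $\{P=0\}$ is conformally equivalent to $X$.* □

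For $n\ge3$, let $d_n(X)$ be the least degree of an algebraic surface $V\subset\mathbb C^n$ such that some connected component of $V\cap\mathbb R^n$ is a smooth surface conformally equivalent to $X$. Let $d_n(g)$ be the supremum of $d_n(X)$ over the surfaces of genus $g$. Two more dimensions allow a much smaller degree.

**Theorem 2.** *For every closed Riemann surface $X$ of genus $g\ge2$ there is a polynomial map $P:\mathbb R^5\to\mathbb R^3$, of degree at most $g^{1/3}(2+\log g)^C$, such that $X$ is conformally equivalent to a connected component of $\{P=0\}$ along which $dP$ is onto. The constant $C$ is absolute.* □

In the other direction, the degree is bounded below by the spectral gap.

**Theorem 3.** *Let $\lambda_1(X)$ be the first positive eigenvalue of the hyperbolic metric of $X$. For every $n\ge 3$,*
$$d_n(X)\ge \tfrac14\,\lambda_1(X)\,(g-1).$$
*In particular $d_n(X)\ge g/22$ with Weil–Petersson probability tending to one as $g\to\infty$.* □

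By Bézout's inequality, the three theorems give, for large $g$,
$$\frac g{22}\le d_3(g)\le g^C,\qquad\qquad \frac g{22}\le d_n(g)\le g\,(\log g)^{C}\quad (n\ge5).$$
The growth exponent is therefore exactly one when $n\ge5$. We do not determine it for $n=3$ or $n=4$.

Several ideas in the proofs are classical. The combination of normal ridges, Teichmüller's theorem and Brouwer's theorem is Garsia's [Ga1]. We use a one-sided version, in which only the energy of one foliation has to be estimated. Localized normal perturbations tuned to a holomorphic quadratic differential also appear in [Ri]. Polynomial approximation of defining equations goes back to Seifert [Se] and Nash [Na]. The random simplicial maps of section 6 follow Kolmogorov–Barzdin and Gromov–Guth [GG]; see also [Po]. The lower bound rests on the inequality of Li and Yau [LY].

Section 2 defines a class of embeddings, called models, and gives a criterion for a family of embeddings to contain a prescribed conformal structure. Section 3 constructs such a family by corrugating a model, and section 4 makes the family algebraic. Sections 5 and 6 build models in $\mathbb R^3$ and $\mathbb R^5$. Section 7 proves the lower bound. Two technical lemmas are proved in the appendix.

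## 2. Models of a Riemann surface and a criterion for conformality.

### 2.1 Preliminaries: notation and bounded geometry.

The letters $c,C$ denote positive constants which do not depend on $X$ or $g$. We use a parameter $M\ge2$, equal to $g$ for theorem 1 and to $2+\log g$ for theorem 2.

A quantity is *controlled* if it is at most $M^C$. A smooth map is controlled if, for each $k\ge1$, its derivatives of order $k$ are controlled. A *controlled embedding* is an injective controlled map $f$ with $|df(v)|\ge M^{-C}|v|$ for all $v$. A metric has *bounded geometry* if its injectivity radius is at least $c$ and its curvature and each derivative of its curvature are bounded by constants.

All flat cylinders below have circumference $2\pi$. We fix a large constant $L$.

**Lemma 1.** *The surface $X$ has a conformal metric $\rho_0$ of bounded geometry containing at most $3g-3$ flat cylinders $C_j$, each of length at least $L$. The $1$-neighborhoods of the $C_j$ are disjoint flat cylinders, and $X\setminus\bigcup C_j$ has area at most $Cg$.*

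**Proof of lemma 1.** Start with the hyperbolic metric, and consider the simple closed geodesics shorter than a small constant. By the collar theorem [Bu, Ch. 4] there are at most $3g-3$ of them, their collars are disjoint, and the injectivity radius is bounded below outside the collars.

The collar of a geodesic of length $\ell$ has the metric
$$\Big(\frac{\ell}{2\pi\cos(\ell s/2\pi)}\Big)^2(ds^2+d\theta^2),\qquad |s|<\frac{2\pi}{\ell}\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).$$
When $s$ is within $2$ of either end, the logarithm of the conformal factor and its derivatives are bounded independently of $\ell$. Use this region to interpolate the factor to the constant $1$. Let $C_j$ be the part of the collar where $s$ is at least $3$ from both ends. □

We also use a standard fact about triangulations. Let $Y$ be a compact part of a surface of bounded geometry, bounded by closed geodesics of length $2\pi$ with flat collars of definite width. Then $Y$ has a triangulation of bounded vertex degree, with at most $C\operatorname{area}(Y)$ triangles. Each triangle is parametrized by a fixed Euclidean triangle $\Delta$. The parametrizations and their inverses have uniformly bounded derivatives, and the edges are parametrized with constant speed.

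To obtain it, place equally spaced points on the boundary with a small fixed spacing, and extend them to a maximal set with that separation. In the Delaunay triangulation [DZM] of this set, consecutive boundary points are joined by edges and all angles are bounded below. Parametrize the triangles by Riemannian barycentric coordinates [DVW].

### 2.2 Necks and models.

Long cylinders will be represented by hyperboloids close to a cone. The equations of these hyperboloids stay bounded as their conformal length tends to infinity.

Fix a smooth function $\zeta:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. For $0<\varepsilon\le1$ set
$$b=\sqrt{x_3^2+\varepsilon\zeta(x_3)},\qquad q_\varepsilon=x_1^2+x_2^2-b^2,\qquad N_\varepsilon=\{q_\varepsilon=0,\ |x_3|\le3\}.$$
We call $N_\varepsilon$, or any congruent copy of it in $\mathbb R^n$, a *neck*. Its *core* is the part $|x_3|\le1$, and its *center* is the origin.

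If $\sigma$ is arclength on a meridian, the neck is conformal to a flat cylinder of length $\int d\sigma/b$, by a map which commutes with rotations. This length is continuous in $\varepsilon$ and tends to infinity as $\varepsilon\to0$. We choose $L$ so that it takes every value in $[L-20,\infty)$. The Euclidean length of a meridian is bounded independently of $\varepsilon$.

Let $\rho$ be a conformal metric of bounded geometry on $X$, with disjoint flat cylinders $Z_j^+$. Let $Z_j$ be obtained by removing a unit length from both ends of $Z_j^+$. Let $X_0$ be the closure of $X\setminus\bigcup Z_j$. We write $B_R$ for the ball of radius $R$ about the origin.

**Definition 1.** *Let $n\in\{3,5\}$ and $R\ge2$. A model of radius $R$ is a homeomorphism $f$ of $X$ onto a smooth surface $S\subset B_{R-1}\subset\mathbb R^n$ with the following properties, for some $\eta\in(0,1)$ with $1/\eta$ controlled.*

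*i) $X_0$ is a union of tiles with disjoint interiors. Each tile is the image of a controlled embedding $\iota$ of $\Delta$, and $f\circ\iota$ is a controlled embedding.*

*ii) $f$ maps each $Z_j$ conformally onto a neck.*

*iii) If $y\in S$ lies in a core, then $S\cap B(y,\eta)$ is contained in the corresponding neck. Otherwise $S\cap B(y,\eta)$ is contained in the graph of a controlled map defined on the disc of radius $\eta$ in $T_yS$.*

*iv) $S$ has a smooth orthonormal normal frame $\nu_1,\dots,\nu_{n-2}$ which is controlled outside the cores. On the part $|x_3|\le2$ of each neck we have $\nu_1=\pm\nabla q_\varepsilon/|\nabla q_\varepsilon|$ and, if $n=5$, $\nu_2=\pm e_4$ and $\nu_3=\pm e_5$.* □

For $n=3$, condition iv) follows from the others, with $\nu_1$ the outer normal. We orient $S$ by $f$. After subdivision, we may assume that the tiles have diameter at most $1/2$. A model need not be close to conformal on $X_0$.

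By iii) and iv), there is $\eta'<\eta/100$, with $1/\eta'$ controlled, such that
$$(y,v)\longmapsto y+\sum_a v_a\nu_a(y),\qquad |v|<5\eta',\tag{2.1}$$
gives tubular coordinates over the complement of the cores. These coordinates and their inverse are controlled.

Let $\mathcal O$ be the set of centers of those necks for which $\sqrt\varepsilon<\eta/10$. By iii), these points are at distance at least $\eta/2$ from each other and from $f(X_0)$, and none lies on $S$. Put
$$r(x)=\min\{1,\operatorname{dist}(x,\mathcal O)\},$$
with $r=1$ if $\mathcal O$ is empty.

On a neck with center in $\mathcal O$ we have $r\le\sqrt2\,b$. On any other neck $b\ge\eta/10$. Thus $r\le Cb/\eta$ on every neck. Since $dA_\rho=d\sigma\,d\theta/b$ on $Z_j$, it follows that
$$\int_{Z_j}r\circ f\;dA_\rho\le M^C,\tag{2.2}$$
whatever the length of $Z_j$.

### 2.3 The criterion.

Let $Q(X)$ be the space of holomorphic quadratic differentials. For $\psi\in Q(X)$ define
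$$\omega_\psi=\tfrac12\,(|\psi|-\Re\psi).$$
This is a field of nonnegative quadratic forms of rank at most one. In a coordinate with $\psi=(dx+i\,dy)^2$ it equals $dy^2$.

For a piecewise smooth immersion $F$ of $X$ with induced metric $h$, and for $U\subset X$, set
$$E_\psi(F;U)=\int_U\operatorname{tr}_h\omega_\psi\;dA_h=\int_U\frac{|\partial_xF|^2}{|\partial_xF\wedge\partial_yF|}\,dx\,dy.$$
This depends only on the conformal class of $h$. If $F$ is conformal, it equals $\int_U|\psi|$. We use the closed ball
$$\mathcal B=\Big\{\psi\in Q(X):\int_{X_0}|\psi|\le1\Big\}.$$

**Lemma 2.** *Let $f_\psi:X\to S_\psi$, $\psi\in\mathcal B$, be piecewise smooth quasiconformal homeomorphisms onto smooth surfaces, whose Beltrami coefficients depend continuously on $\psi$ in $L^\infty$. Assume that*
$$E_\psi(f_\psi;X)\le\int_X|\psi|\qquad\text{for all }\psi\in\partial\mathcal B.\tag{2.3}$$
*Then some $S_\psi$ is conformally equivalent to $X$.*

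**Proof of lemma 2.** We use the following facts from Teichmüller's theorems and their proof [IT, Ch. 5].

Every point of Teichmüller space other than the base point is represented by a unique Teichmüller map. This map has a dilatation $K>1$ and an initial differential $\phi$, which is unique up to a positive factor. Once normalized, $\phi$ depends continuously on the point.

In natural coordinates, the map is $(x,y)\mapsto(\sqrt Kx,y/\sqrt K)$. Every quasiconformal map $F$ homotopic to it satisfies the length inequality
$$\int_X|\partial_xF|\,dx\,dy\ge\sqrt K\int_X|\phi|,$$
where lengths are measured in the flat metric of the target. That metric has area $\int_X|\phi|$, so the Cauchy–Schwarz inequality gives
$$E_\phi(F;X)\ge K\int_X|\phi|.\tag{2.4}$$

Suppose that no $f_\psi$ represents the base point. The normalized initial differentials then define a continuous map $\mathcal B\to\partial\mathcal B$. By Brouwer's theorem it has a fixed point. At this point (2.4) contradicts (2.3). □

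## 3. Corrugations decreasing the energy of a foliation.

**Lemma 3.** *Let $f$ be a model of radius $R$. There are diffeomorphisms $\Theta_\psi$ of $\mathbb R^n$, depending continuously on $\psi\in\mathcal B$ in every $C^k$ norm, with the following properties. They and their inverses are controlled. They equal the identity on the necks, within distance $\eta/4$ of $\mathcal O$, and outside $B_R$. Moreover*
$$E_\psi(\Theta_\psi\circ f;X_0)\le\tfrac14\qquad\text{for all }\psi\in\partial\mathcal B.\tag{3.1}$$

**Proof of lemma 3.** Let $\psi\in\partial\mathcal B$. The mean value inequality bounds $|\psi|_\rho$ on the middle circles of the two components of $Z_j^+\setminus Z_j$ by $C\int_{Z_j^+\setminus Z_j}|\psi|$. The maximum principle on the flat cylinder between these circles gives
$$\sum_j\ \sup_{Z_j}|\psi|_\rho\le C.\tag{3.2}$$

For each tile $T$ choose $x_T\in T$, and set $m_T=\int_{B(x_T,1)}|\psi|>0$. Each tile has area at least $M^{-C}$, so these balls have controlled overlap. They enter the $Z_j$ to depth at most $1$. By (3.2),
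$$\sum_Tm_T\le M^C.\tag{3.3}$$

Fix a tile $T=\iota(\Delta)$. Let $h$ be the metric induced on $\Delta$ by $f\circ\iota$, and write $\iota^*\omega_\psi=m_T\,\omega$. By the interior estimates for holomorphic functions, the supremum and the Lipschitz constant of $\omega$ are controlled.

Let $\kappa$ be small and $\lambda$ large. Until they are chosen, all constants are independent of them. Consider the squares $D\subset\Delta$ of a grid of mesh $\kappa^5$. They cover $\Delta$ up to a set of area $C\kappa^5$.

In each square take a cutoff $\chi_D$, supported in its interior and equal to $1$ outside a proportion $\kappa$ of its area. At the center of $D$ write $\omega=\xi_D\otimes\xi_D$. Define
$$w(x)=\frac1{\kappa^2\lambda}\sum_D\chi_D(x)\cos(\lambda\,\xi_D\cdot x).$$
The cosine is even, so $w$ does not depend on the signs of the $\xi_D$. For the same reason $w$ depends continuously on $\psi$, including where some $\xi_D$ vanishes.

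Move the surface by $w\nu_1$. On $D$ the new metric is
$$h'=h+t^2\,\xi_D\otimes\xi_D+O(M^C\kappa^{-C}\lambda^{-1}),\qquad t=\kappa^{-2}\chi_D\sin(\lambda\,\xi_D\cdot x).$$
We take $\lambda$ to be a sufficiently large fixed power of $M/\kappa$. The eigenvalues of $h'$ then lie between $M^{-C}$ and $M^C\kappa^{-4}$.

The new energy density, divided by $m_T$, is $\langle\operatorname{cof}h',\omega\rangle/\sqrt{\det h'}$. Replacing $\omega$ by $\xi_D\otimes\xi_D$ changes it by at most $M^C\kappa^{-4}\kappa^5$. Dropping the error term in $h'$ changes it by at most $\kappa$. What remains is
$$\frac{|\xi_D|_h^2}{\sqrt{1+t^2|\xi_D|_h^2}}\,\sqrt{\det h}\ \le\ M^C\min\Big\{|\xi_D|^2,\ \frac{|\xi_D|}{|t|}\Big\}.\tag{3.4}$$

If $|\xi_D|\le\kappa$, this is at most $M^C\kappa^2$. If $|\xi_D|>\kappa$, the set where $|\sin(\lambda\xi_D\cdot x)|<\kappa$ occupies a proportion at most $C\kappa$ of $D$, since $\lambda\kappa^6\ge1$. Hence $|t|\ge1/\kappa$ outside a proportion $C\kappa$ of $D$. In both cases the average of (3.4) over $D$ is at most $M^C\kappa$.

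The uncovered part of $\Delta$ is not moved and contributes at most $M^C\kappa^5$. The new energy of $T$ is therefore at most $M^C\kappa\,m_T$. By (3.3), the sum over all tiles is at most $1/4$ if $1/\kappa$ is a large enough power of $M$.

The functions $w$ on the tiles form a controlled smooth function $w_\psi$ on $S$, which vanishes on the necks. Extend the family to $\mathcal B$ by $w_{s\psi}=s\,w_\psi$ for $0\le s\le1$. Let $\beta(v)$ be a controlled cutoff supported in $|v|<\eta'$, with $\beta(0)=1$. In the coordinates (2.1) set
$$\Theta_\psi(y,v)=\big(y,\ v+w_\psi(y)\beta(v)e_1\big),$$
and extend by the identity. For our choice of $\lambda$ we have $|w_\psi|\,|d\beta|\le1/2$. Thus $\Theta_\psi$ is a controlled diffeomorphism with controlled inverse. □

## 4. From models to algebraic surfaces.

**Proposition 1.** *Suppose that $X$ has a model of radius $R$ in $\mathbb R^n$. Then there is a polynomial map $P:\mathbb R^n\to\mathbb R^{n-2}$, of degree at most $RM^C$, such that $X$ is conformally equivalent to a connected component of $\{P=0\}$ along which $dP$ is onto. If $n=3$, this component is the whole zero set.*

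**Proof of proposition 1.** Let $F$ be the defining map of $S$ given by lemma A.1. Put
$$F_\psi=F\circ\Theta_\psi^{-1},\qquad S'_\psi=\Theta_\psi(S).$$
The map $\Theta_\psi$ is the identity near $\mathcal O$, and it and its inverse are controlled. Hence the conclusions of lemma A.1 hold for $F_\psi$ and $S'_\psi$, with larger constants.

Apply lemma A.2 with a small number $\delta$, which will be a negative power of $M$. We obtain polynomial maps $P_\psi$ depending continuously on $\psi$. The difference $G=P_\psi-F_\psi$ has $C^3$ norm at most $\delta$ on $B_R$, and its $2$-jet vanishes on $\mathcal O$. Taylor's formula gives
$$|\nabla^kG|\le C\delta\,r^{3-k}\quad\text{on }B_R,\qquad k=0,1,2.\tag{4.1}$$
In the rest of the proof the constants do not depend on $\delta$.

For $0\le s\le1$ let $A_s=dF_\psi+s\,dG$. On $S'_\psi$ the least singular value of $dF_\psi$ is at least $M^{-C}r$, and the second derivatives of $F_\psi$ are controlled. So, for a suitable $C_1$ and small $\delta$, the least singular value of $A_s$ is at least $M^{-C}r$ on
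$$U=\{x:\operatorname{dist}(x,S'_\psi)<M^{-C_1}r(x)\}.$$

On $U$ the right inverse $A_s^+=A_s^*(A_sA_s^*)^{-1}$ satisfies
$$|A_s^+|\le M^Cr^{-1},\qquad |\nabla A_s^+|\le C|A_s^+|^2|\nabla A_s|\le M^Cr^{-2}.$$
By (4.1), the vector field $V_s=-A_s^+G$ satisfies
$$|V_s|\le M^C\delta\,r^2,\qquad|\nabla V_s|\le M^C\delta\,r.\tag{4.2}$$
The map $F_\psi+sG$ is constant along its trajectories.

For small $\delta$, a trajectory starting on $S'_\psi$ stays in $U$ for $0\le s\le1$, and $r$ changes along it by at most a factor $2$. The time-one map $\Psi_\psi$ therefore embeds $S'_\psi$ as a compact surface $S_\psi\subset\{P_\psi=0\}$, and
$$|d\Psi_\psi-\mathrm{Id}|\le M^C\delta\,r\quad\text{on }S'_\psi.\tag{4.3}$$
Since $dP_\psi$ is onto along $S_\psi$, this surface is open and closed in the zero set. It is thus a connected component.

Suppose that $n=3$ and $P_\psi(x)=0$. Then $x\in B_R$ by lemma A.2. Also $x\notin\mathcal O$, because $P_\psi=F_\psi\ne0$ on $\mathcal O$. The lower bound (A.1) and (4.1) give
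$$\operatorname{dist}(x,S'_\psi)\le M^C\delta\,r(x)^2.$$
By (4.2), the backward trajectory from $x$ stays in $U$ and ends at a zero of $F_\psi$. Hence $x\in S_\psi$.

It remains to check (2.3) for $f_\psi=\Psi_\psi\circ\Theta_\psi\circ f$. Let $\psi\in\partial\mathcal B$. By (4.3), composition with $\Psi_\psi$ multiplies the energy density by at most $1+M^C\delta r$. For small $\delta$, (3.1) gives
$$E_\psi(f_\psi;X_0)\le\tfrac12.$$
On $Z_j$ the map $\Theta_\psi\circ f=f$ is conformal. By (2.2) and (3.2),
$$\sum_j\Big(E_\psi(f_\psi;Z_j)-\int_{Z_j}|\psi|\Big)\le M^C\delta\sum_j\sup_{Z_j}|\psi|_\rho\int_{Z_j}r\circ f\,dA_\rho\le M^C\delta\le\tfrac12.$$
Since $\int_{X_0}|\psi|=1$, these two estimates prove (2.3).

The embeddings $\Psi_\psi\circ\Theta_\psi$ of $S$ depend continuously on $\psi$ in $C^1$, so the Beltrami coefficients of $f_\psi$ are continuous in $L^\infty$. By lemma 2, some $S_\psi$ is conformally equivalent to $X$. Every condition imposed on $\delta$ has the form $\delta\le M^{-C}$, so lemma A.2 gives $\deg P_\psi\le RM^C$. □

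## 5. Proof of theorem 1.

Take $M=g$, $\rho=\rho_0$ and $Z_j^+=C_j$. By proposition 1, it suffices to construct a model in $\mathbb R^3$ of controlled radius. We cut $X$ into planar pieces and annuli, draw the pieces on convex bodies, and realize the annuli as tubes.

### 5.1 Cutting the surface.

Let $Y$ be the closure of $X\setminus\bigcup C_j$. Triangulate it as in section 2.1, with at most $Cg$ triangles, and number the interior edges $1,\dots,m$. On the barycentric subdivision define a piecewise affine function $\tau$ with the following values:

- $0$ at the original vertices and at the midpoints of boundary edges;
- $k$ at the midpoint of the $k$-th interior edge;
- $m+1$ at the centers of the triangles.

For $0\le k\le m$, the band $\tau^{-1}[k+\frac13,k+\frac23]$ contains no vertex. Each of its components is a cycle of trapezoids. Parametrizing the trapezoids bilinearly identifies the component with the product of a polygon and an interval. We call these annuli *connectors*. We also count each $C_j$ as a connector.

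The closures of the remaining regions are the components of the sets $\tau^{-1}[k-\frac13,k+\frac13]$. We call them *pieces*. They are all planar:

- For $k=0$ they are regular neighborhoods of interior vertices and of boundary circles, hence discs and annuli.
- For $k=m+1$ they are discs.
- For $1\le k\le m$ the band contains exactly one vertex. Its link is a $4$-cycle on which $\tau$ takes the values $0,m+1,0,m+1$, so it is a simple saddle. Since $X$ is orientable, the pieces are annuli and one pair of pants.

The cutting levels divide the triangles into $O(g^2)$ convex polygons. The barycentric coordinates of their vertices are rational with controlled denominators. Triangulate each polygon belonging to a piece by coning from the average of its vertices. The denominators remain controlled, so the resulting triangles, and the trapezoids above, are parametrized by controlled embeddings.

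### 5.2 Placing the pieces.

Close each boundary circle of a piece by a cone, which we call a *cap*. The result is a simplicial sphere with a controlled number $v$ of vertices.

We use the theorem of de Fraysseix, Pach and Pollack [FPP]: such a sphere, with any prescribed outer face, has a straight-line drawing in the plane with vertices in the integer grid $[0,2v]^2$. Choose as outer face a triangle which does not belong to a cap. Each inner triangle of the drawing has area at least $1/2$ and controlled diameter, so its affine parametrization is a controlled embedding.

Fix once and for all a smooth convex body in $\{x_3\le0\}$ whose flat top, in the plane $x_3=0$, contains a triangle $\Delta_0$ in its interior. Fix also a piecewise smooth bi-Lipschitz homeomorphism from $\Delta$ onto the closure of the complement of $\Delta_0$ in the boundary of the body, affine on the three sides.

Map the drawing affinely onto $\Delta_0$, and map the outer face by this fixed homeomorphism. Reflect the drawing first if necessary, so that the orientation of the piece agrees with the outer normal. Use a separate copy of the body for each piece, and place the copies side by side, a unit distance apart.

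The caps are now disjoint polygons in the plane $x_3=0$. Dilate the whole configuration by a controlled factor, so that the apex of each cap is at distance at least $1000$ from the lines through its sides. Move each apex to a nearest point of $(100\mathbb Z)^2$. Each cap remains star-shaped about its new apex. In polar coordinates $(\varrho,\alpha)$ about this point, its boundary is a piecewise controlled curve
$$t\longmapsto(\varrho(t),\alpha(t)),\qquad \varrho\ge900,\qquad|\alpha'|\ge M^{-C}.\tag{5.1}$$
Here $t\in\mathbb R/2\pi\mathbb Z$ is the parameter of the adjoining connector.

### 5.3 Attaching the tubes.

Number the connectors. The $k$-th connector corresponds to two caps, and we join their apexes by the following path. It rises vertically from the first apex to height $100k$. It then follows a shortest path in the horizontal grid of mesh $50$ which avoids the other points of $(100\mathbb Z)^2$. Finally it descends to the second apex.

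These paths are simple, have controlled length, and are at mutual distance at least $50$. Round their corners in a fixed way and take the tubes of radius $1$ around them.

Remove the discs of radius $5$ about the apexes, and join each end of each tube smoothly to the plane by a fixed surface of revolution. If the connector is $C_j$, insert in its first vertical part the neck conformal to $Z_j$. The ends of $N_\varepsilon$ do not depend on $\varepsilon$, so this also requires only fixed transitional surfaces of revolution.

We obtain a smooth embedded surface $S$ in a ball of controlled radius. Outside the cores, it is locally either part of a dilated copy of the fixed body or one of finitely many fixed shapes. Condition iii) of definition 1 therefore holds.

The map $f$ is already defined on the pieces. To define it on a connector, we divide the connector into consecutive product annuli. At each end, map the first two annuli into the cap by
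$$(t,s)\longmapsto\big((1-s)\varrho(t)+10s,\ \alpha(t)\big),$$
$$(t,s)\longmapsto\big(10-5s,\ (1-s)\alpha(t)+s(\pm t+\alpha_0)\big),$$
where $0\le s\le1$ and the sign is that of $\alpha'$. Map the middle annulus onto the tube, using $t$ as the angle in a controlled normal frame along its axis. For $C_j$, choose this parametrization to extend the conformal map of $Z_j$ onto the neck.

The two constants $\alpha_0\in[0,2\pi]$ are chosen to match the angles at the two feet of the tube. The signs also match. Indeed, all pieces were placed with their orientations preserved, so $t$ runs around the two caps in opposite senses, and so does the angle of the tube at its two feet.

By (5.1), these maps are controlled embeddings on each square of the product subdivision. Splitting the squares into triangles gives condition i), and ii) holds by construction. Thus $f$ is a model of controlled radius, and proposition 1 proves theorem 1. □

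## 6. Proof of theorem 2.

Take $M=2+\log g$ and $R_0=g^{1/3}$. By proposition 1, it suffices to construct a model in $\mathbb R^5$ of radius $CR_0$.

### 6.1 A map of small multiplicity.

Call $C_j$ *long* if its length is at least $2\log R_0+L$. Let $Y$ be the closure of the complement of the long cylinders. Its $\rho_0$-area is at most $CgM$, and we triangulate it as in section 2.1.

On a long cylinder, let $s$ be the $\rho_0$-distance to its boundary. Let $\varphi\ge0$ be a smoothing of the function equal to $\log R_0$ on $Y$ and to $\max\{\log R_0-s,0\}$ on the long cylinders. We choose $\varphi$ at bounded distance from that function, with bounded derivatives, and equal to zero for $s\ge\log R_0+1$. The metric $\rho=e^{2\varphi}\rho_0$ has bounded geometry. In each long cylinder put
$$Z_j=\{s\ge\log R_0+10\},\qquad Z_j^+=\{s\ge\log R_0+9\}.$$

For each long cylinder, add to the triangulation of $Y$ one vertex $a_j$, together with the cones from $a_j$ over both boundary circles. The resulting complex has bounded vertex degree and at most $CgM$ triangles.

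Color its vertices with a bounded number of colors, so that adjacent vertices have different colors. Represent the colors by fixed points of $\mathbb R^5$, no three of them collinear. Choose the image of each vertex independently and uniformly in a small fixed ball about the point of its color. Extend affinely and multiply by $R_0$. This defines a random map $u$ of the complex into $B_{CR_0}$. Every image triangle has sides comparable to $R_0$ and angles bounded below.

A given triangle meets a given ball of radius $10$ with probability at most $CR_0^{-3}$. To see this, take an $R_0^{-1}$-net of at most $CR_0^2$ points in the triangle. The image of each such point has probability density at most $CR_0^{-5}$, because one of its barycentric coordinates is at least $1/3$.

Divide the triangles into a bounded number of classes, with no shared vertex within a class. In each class, the number of triangles meeting the ball is a sum of independent indicators, of mean at most $CM$. Apply Chernoff's inequality, and take a union bound over the $O(R_0^5)$ relevant balls with integer centers. This gives a choice of $u$ for which every unit ball meets at most $CM$ triangles.

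Transfer $u$ to $X$ as follows. On $Y$ it is unchanged. On each half of a long cylinder put
$$u(s,\theta)=\begin{cases}u(a_j)+e^{-s}\big(u(0,\theta)-u(a_j)\big),& s\le\log R_0,\\ u(a_j),& s>\log R_0.\end{cases}$$
The jump at $s=\log R_0$ is bounded. On each triangle of $Y$, and on each sector mapped into a cone triangle, $u$ is injective and its Jacobian with respect to $\rho$ is bounded below. The rest of $X_0$ has bounded area in each cylinder. Consequently
$$|u(x)-u(y)|\le C\quad\text{if }\operatorname{dist}_\rho(x,y)\le1,\tag{6.1}$$
$$\operatorname{area}_\rho\big(X_0\cap u^{-1}(B)\big)\le CM\quad\text{for every unit ball }B.\tag{6.2}$$

### 6.2 Perturbing to an embedding.

Average $u$ with a partition of unity at a small fixed scale. By (6.1), the result is at bounded distance from $u$ and has bounded derivatives. It equals $u(a_j)$ on the $2$-neighborhood of $Z_j$.

Let $n_j$ be the conformal map of $Z_j$ onto the appropriate $N_\varepsilon\subset\mathbb R^3\subset\mathbb R^5$, continued along the cone to this neighborhood. Add $n_j$ to the averaged map, multiplied by a cutoff which is supported in the neighborhood and equals $1$ on $Z_j^+$. Call the resulting map $f_0$.

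Triangulate $X_0$ for the metric $\rho$. By a *cell* we mean one of these triangles or one of the $Z_j$. Call two distinct points $x,y$ *separable* if they do not lie in the same $Z_j^+$, and write $d(x,y)=\min\{1,\operatorname{dist}_\rho(x,y)\}$.

We choose functions $\phi_i$ of two kinds.

- For each $j$, take a cutoff equal to $1$ on the $\frac12$-neighborhood of $Z_j$ and supported in $Z_j^+$.
- At each point of a fine net in the complement of these $\frac12$-neighborhoods, take $\chi$, $\chi z_1$ and $\chi z_2$. Here $(z_1,z_2)$ are normal coordinates, and $\chi$ is a cutoff with small support, disjoint from the $Z_j$ and equal to $1$ on a ball of radius twice the mesh of the net.

These functions have bounded derivatives and are constant on each $Z_j$. Each support meets a bounded number of cells, and each cell meets a bounded number of supports. Moreover
$$\max_i|\phi_i(x)-\phi_i(y)|\ge c\,d(x,y)\qquad\text{for separable }x,y.\tag{6.3}$$
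The second kind gives (6.3) if one of the points lies outside the $\frac12$-neighborhoods, and the first kind gives it otherwise.

Let the vectors $\xi_i$ be independent and uniform in the unit ball of $\mathbb R^5$, and set
$$f=f_0+c_0\sum_i\phi_i\,\xi_i.$$
On $Z_j$ the map $f$ is a translate of $n_j$. If the constant $c_0$ is small, then for every choice of the $\xi_i$,
$$|f(x)-f(y)|\ge\tfrac12|n_j(x)-n_j(y)|\qquad\text{for }x,y\in Z_j^+.\tag{6.4}$$

For two cells $A,B$, possibly equal, consider the bad event that
$$|f(x)-f(y)|<\eta_0\,d(x,y)\quad\text{for some separable pair }(x,y)\in A\times B.$$
We claim that its probability is at most $C\eta_0$.

For a fixed pair, the quotient $(f(x)-f(y))/d(x,y)$ has bounded density in $\mathbb R^5$, by (6.3). Its norm is therefore less than $2\eta_0$ with probability at most $C\eta_0^5$.

It is enough to test $C\eta_0^{-4}$ pairs, chosen independently of the $\xi_i$. For two triangles, the quotient is a uniformly Lipschitz function of four bounded parameters; near the diagonal one uses $(x,v,t)$ with $y=\exp_x(tv)$ and $|v|=1$. If $A=Z_j$, then $d(x,y)=1$, and the neck is covered by $C\eta_0^{-2}$ balls of radius $\eta_0$. The claim follows.

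The bad event is empty unless $u(A)$ and $u(B)$ are at bounded distance. By (6.2), each cell occurs in at most $CM$ nonempty bad events. Each event therefore shares a variable $\xi_i$ with at most $CM$ others.

The Lovász local lemma [AS, Ch. 5] states that events of probability at most $p$, each independent of all but $k$ others, can be avoided simultaneously if $ep(k+1)\le1$. With $\eta_0=c/M$, we obtain a map $f$ such that
$$|f(x)-f(y)|\ge\eta_0\,d(x,y)\qquad\text{for all separable }x,y.\tag{6.5}$$

By (6.4) and (6.5), $f$ is an embedding, and it satisfies i) and ii). Outside the cores its derivatives are bounded and $|df(v)|\ge c\eta_0|v|$. The inverse function theorem, together with (6.4) and (6.5), gives iii) with $\eta=\eta_0^3$.

### 6.3 The normal frame.

The normal bundle of $S=f(X)$ is oriented. On each neck, choose the sign in
$$(\nabla q_\varepsilon/|\nabla q_\varepsilon|,\ e_4,\ \pm e_5)$$
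so that this frame is positive.

These frames extend continuously to $S$. Indeed, remove the part $|x_3|<2$ of each neck, and close the two boundary circles by discs of revolution in the same $3$-plane. The frames extend over these discs. We obtain a closed oriented immersed surface in $\mathbb R^5$. Its normal bundle is oriented, has rank three and has $w_2=0$, so it is trivial. A trivialization can be chosen to agree with given positive frames on disjoint discs.

To make the extension controlled, subdivide $X_0$ with mesh $M^{-C}$, so finely that the normal space varies little on each triangle. Orthogonal projection and orthonormalization then identify the positive frames over a triangle with $SO(3)$.

Keep the frame at the vertices. Along each interior edge, replace it by a homotopic path of bounded length and constant speed. This is possible because $\pi_1(SO(3))$ is finite. The loop around each triangle remains contractible and has bounded length. Its lift to $S^3$ misses a ball of fixed radius, so it has a Lipschitz filling with a bounded constant on the rescaled triangle.

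We now have a frame with controlled Lipschitz constant. Mollify it near $X_0$, project it to the normal spaces and orthonormalize. This gives iv), and proposition 1 proves theorem 2. □

## 7. Bounding the degree from below by the conformal volume.

We prove theorem 3. Let $S\subset\mathbb R^n$ be a smooth surface conformal to $X$ and contained in an algebraic surface $V\subset\mathbb C^n$ of degree $d$. Let $\Phi:\mathbb R^n\to S^n$ be inverse stereographic projection followed by any Möbius transformation.

The preimage under $\Phi$ of a great sphere of codimension two is defined by two equations of degree at most two. The singular set of $V$ meets $S$ in a set of zero area. Hence, for almost every such great sphere, the preimage meets $S$ transversally and only at nonsingular points of $V$.

These points are isolated in the complex intersection. By Bézout's inequality there are at most $4d$ of them. Crofton's formula gives
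$$\operatorname{area}\Phi(S)\le2\pi\cdot4d.$$
Thus the conformal volume $V_c(S)=\sup_\Phi\operatorname{area}\Phi(S)$ is at most $8\pi d$.

Li and Yau [LY, Theorem 1] proved that $\lambda_1\cdot\operatorname{area}\le2V_c(S)$ for every metric in the conformal class of $S$. For the hyperbolic metric this reads
$$4\pi(g-1)\,\lambda_1(X)\le16\pi d,$$
which is the first assertion.

Wu and Xue [WX] proved that, for each $\epsilon>0$, one has $\lambda_1(X)>\frac3{16}-\epsilon$ with Weil–Petersson probability tending to one. Since $\frac3{64}>\frac1{22}$, the second assertion follows. □

## A. Appendix

### A.1 Equations for a model.

**Lemma A.1.** *For every model of radius $R$ there is a controlled map $F:\mathbb R^n\to\mathbb R^{n-2}$, with $|F|\le C$, which vanishes on $S$ and is constant outside $B_R$. On $S$ the least singular value of $dF$ is at least $M^{-C}r$. If $n=3$, then $F=1$ outside $B_R$ and*
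$$|F(x)|\ge M^{-C}\,r(x)\min\{1,\operatorname{dist}(x,S)\}.\tag{A.1}$$
*In that case $F$ vanishes only on $S$.*

**Proof of lemma A.1.** Cover $\mathbb R^n$ by balls of radius $\eta'$ with bounded overlap, and take a controlled partition of unity $(\chi_i)$ subordinate to them. On each ball define a map $F_i$ as follows.

- If the center of the ball is within $10\eta'$ of a core, use $\pm q_\varepsilon$ for $n=3$ and $(\pm q_\varepsilon,\pm x_4,\pm x_5)$ for $n=5$. The coordinates are those of the neck, and the signs are those in iv).
- Otherwise, if the center is within $3\eta'$ of $S$, use the coordinate $v$ of (2.1).
- On the remaining balls use $0$ if $n=5$. If $n=3$, use $+1$ outside $S$ and $-1$ inside.

Set $F=\sum\chi_iF_i$. At a point of $S$, every $F_i$ which occurs vanishes, so $dF=\sum\chi_i\,dF_i$. The $a$-th row of each $dF_i$ is a positive multiple of $\nu_a$. The multiple is either $1$ or $|\nabla q_\varepsilon|\ge2b\ge c\eta r$. This gives the bound on the singular values.

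If $n=3$, each $F_i$ has the sign of the signed distance to $S$. So $F$ vanishes only on $S$, and it suffices to check (A.1) for each $F_i$. Only the first kind needs an argument. With $\varrho=\sqrt{x_1^2+x_2^2}$,
$$|q_\varepsilon|=|\varrho-b|\,(\varrho+b).$$
The first factor is at least $\operatorname{dist}(x,S)$. The second is at least $|x|\ge r(x)$ if the center of the neck is in $\mathcal O$, and at least $\eta/10$ otherwise. □

### A.2 Polynomial approximation with prescribed jets.

**Lemma A.2.** *Let $0<\delta<1$, with $1/\delta$ controlled. Let $F$ have controlled $C^4$ norm and equal a constant $F_\infty$ outside $B_R$. There is a polynomial map $P$, of degree at most $RM^C$, which has the same $2$-jet as $F$ at each point of $\mathcal O$ and satisfies $\|P-F\|_{C^3(B_R)}\le\delta$. It depends continuously on $F$ in $C^4$. If $F$ is scalar and $F_\infty=1$, then $P>0$ outside $B_R$.*

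**Proof of lemma A.2.** We work one component at a time. Fix a smooth even function $k$, supported in $B_1$, with $k(0)=1$. For $\Lambda\ge1$ put $d=\lceil50\Lambda R\rceil$. For $H$ supported in $B_{2R}$, define the real polynomial
$$AH(x)=(2\pi)^{-n}\int\widehat H(\xi)\,k(\xi/\Lambda)\sum_{m=0}^{d}\frac{(i\,x\cdot\xi)^m}{m!}\,d\xi.$$

With $e^{ix\cdot\xi}$ in place of the sum, this is the convolution of $H$ with a Schwartz kernel of integral one at scale $1/\Lambda$. That convolution differs from $H$ in $C^3$ by at most $C\Lambda^{-1}\|H\|_{C^4}$.

On $B_{4R}$ we have $|x\cdot\xi|\le4\Lambda R$. The truncation therefore changes the $C^3$ norm there by at most $C\Lambda^{n+3}R^n2^{-d}\|H\|_\infty$. Hence
$$\|AH-H\|_{C^3(B_{4R})}\le C\Lambda^{-1}\|H\|_{C^4}.\tag{A.2}$$

Let $J$ record the $2$-jets at the points of $\mathcal O$, with the supremum norm. These points are $\eta/2$-separated, so disjoint cutoffs give a linear right inverse $I$ of $J$, with controlled norm into $C^4$. If $\Lambda$ is a large power of $M$, then (A.2) shows that $JAI$ is within $1/2$ of the identity.

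Put $W(x)=(|x|^2/4R^2)^{2d}$, and define
$$v=(JAI)^{-1}J\big(F-F_\infty-A(F-F_\infty)-W\big),$$
$$P_0=F_\infty+A(F-F_\infty+Iv),\qquad P=P_0+W.$$
Then $JP=JF$, the degree of $P$ is $4d$, and $P$ is a continuous affine function of $F$.

We have $\|W\|_{C^3(B_R)}\le Cd^32^{-4d}$, so $|v|\le M^C/\Lambda$. For a sufficiently large controlled $\Lambda$ it follows that
$$\|P_0-F\|_{C^3(B_{4R})}\le\delta/2,\qquad\|P-F\|_{C^3(B_R)}\le\delta.$$

Suppose finally that $F_\infty=1$. On $B_{4R}\setminus B_R$ we have $P\ge P_0>0$. For $|x|\ge4R$, Chebyshev's growth inequality on the line through $0$ and $x$ gives
$$|P_0(x)|\le M^C\Big(\frac{|x|}{2R}\Big)^d<\Big(\frac{|x|}{2R}\Big)^{4d}=W(x),$$
because $8^d>M^C$. Hence $P>0$ there too. □
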